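\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}{\Large\bf Non-equilibrium stochastic dynamics in continuum:\\ Strong solutions in the Coulomb case}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
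\noindent We consider infinitely many Brownian point charges in $\R^3$ which repel each other by the Coulomb force, with no cut-off at short or long distances. The temperature and the density are arbitrary. We define an explicit set $\Theta$ of configurations, containing all periodic ones, by a logarithmic bound on the fluctuations of the electric energy. For every initial configuration in $\Theta$, we prove that the equations of motion have a global strong solution and that pathwise uniqueness holds. The solution never leaves $\Theta$, and it defines a strong Markov process with vaguely continuous paths. The main problem is that close encounters amplify a perturbation, while distance damps it only polynomially. We show that, because of the noise, the mean amplification along any chain of encounters is at most an arbitrarily small power of the distances travelled. Since action equals reaction, an encounter radiates only as a quadrupole, and the sum over all chains converges. We also prove that, up to a common translation, the dynamics is the limit in probability of periodic Coulomb dynamics.}

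\section{Introduction}

The subject of this paper is the infinite system of equations
\begin{equation}\label{sde}
dX_i=F_i(X)\,dt+\sigma\,dB_i,\qquad F_i(X)=\sum_{j\ne i}\frac{X_i-X_j}{4\pi|X_i-X_j|^3},
\end{equation}
where the $B_i$ are independent Brownian motions in $\R^3$ and $\sigma>0$. The conditionally convergent series is summed radially around $X_i$. This is the stochastic dynamics of the one-component plasma at inverse temperature $2/\sigma^2$. By scaling, we may take the density to be one. We wish to solve \eqref{sde} from a prescribed initial configuration, such as a crystal.

Even without interaction, the initial configuration cannot be arbitrary, since infinitely many particles may reach a compact set. Kondratiev, Lytvynov and R\"ockner \cite{KLR} found explicit sets of configurations from which a free system can start and which it never leaves. They proposed this as a first step towards interacting particles. Equilibrium dynamics with integrable interactions were constructed by Lang \cite{Lang} and, through Dirichlet forms, in e.g.\ \cite{AKR}. Out of equilibrium, Fritz \cite{Fr} found an explicit state space for smooth superstable potentials of finite range in dimensions $d\le4$.

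For non-integrable forces, the non-equilibrium theory has been developed on the line. Dyson's model was started from explicit configurations by Katori and Tanemura \cite{KT}, Tsai \cite{Ts}, and Assiotis and Li \cite{AL}. These works use determinantal formulas or the ordering of the particles. In higher dimensions, Osada \cite{Os} treated the Ginibre case. The work closest to the present one is that of H.~Osada and S.~Osada \cite{OO}, who obtain strong solutions and a pathwise uniqueness theorem for Coulomb systems in all dimensions $d\ge2$ and at all temperatures. Their construction rests on an equilibrium measure and concerns almost every starting point. It does not decide whether the dynamics can start from a given configuration, for instance from $\Z^3$.

Let us describe the difficulty. Under a logarithmic bound on the energy, a ball of radius $\rho$ may contain pairs of particles at distance $1/\log\rho$. At such a pair, the Lipschitz constant of the force is $\log^3\rho$, so Gronwall's inequality allows a perturbation to grow faster than any power of $\rho$. On the other hand, a displaced charge acts at distance $\rho$ with strength $\rho^{-3}$, which is not even integrable. A perturbation could therefore come in from infinity in finite time, by jumping from one close encounter to another.

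We show that this does not happen. We define a set $\Theta$ of configurations and prove the following for every $\gamma\in\Theta$ and every $\sigma>0$:
\begin{itemize}
\item the system \eqref{sde} has a strong solution starting at $\gamma$, which is pathwise unique among solutions with polylogarithmic bounds;
\item the solution stays in $\Theta$ and is a strong Markov process with continuous paths;
\item seen from a tagged particle, it is the limit in probability of finite periodic systems.
\end{itemize}

The a priori bounds combine the local energy method of Dobrushin and Fritz \cite{FD,Fr} with the modulated energy of Duerinckx and Serfaty \cite{Due,Ser}. They are dynamical analogs of the local laws of Armstrong and Serfaty \cite{AS}. The main new tool is Lemma~\ref{trap}, which bounds the first moment of the amplification. Its idea is that the noise expels the particles from an unstable equilibrium at least as fast as this equilibrium amplifies a perturbation. The function used there is modelled on the harmonic approximation of the Witten Laplacian \cite{Wit}. The expansion over sparse bad regions is in the spirit of Fr\"ohlich and Spencer \cite{FS}, and Lemma~\ref{mol} is a discrete form of the molecule estimates of Hardy space theory \cite{CW}.

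The plan is as follows. In Section~\ref{s2}, we define the state space and formulate the main theorem. Section~\ref{s3} contains the energy estimates. In Section~\ref{s4}, we construct a weak solution, and in Section~\ref{s5} we show that it stays in $\Theta$. Pathwise uniqueness is proved in Section~\ref{s6}. In Section~\ref{s7}, we prove the convergence of periodic dynamics and complete the proof of the main theorem.

We note two limitations. Poisson configurations do not belong to $\Theta$, because their closest pairs are too close. Also, we give a criterion for a random configuration to lie in $\Theta$, but we do not verify it for the equilibrium states.

\section{State space for the Coulomb dynamics}\label{s2}

Let $\Gamma$ be the space of locally finite subsets of $\R^3$, with the vague topology. We identify $\gamma\in\Gamma$ with its counting measure, and put $\nu:=\gamma-dx$ and $\nu(\psi):=\int\psi\,d\nu$. We write $B(y,r)$ for a closed ball, $\br x:=e+|x|$, and $\psi_r:=r^{-3}\psi(\cdot/r)$. Note that $\br{x+y}\le\br x\br y$. Points of $\Z^3$ are called sites, and powers of $2$ are called dyadic. The symbol $\lesssim$ means an inequality up to a non-random constant factor.

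Let $\chi$ be a smooth, radial, radially non-increasing probability density which is positive exactly for $|x|<1/2$. Put $\omega:=c_0\chi*\chi$, with $c_0$ such that the radial profile satisfies $\int_0^\infty\omega(s)\,ds=1/4\pi$. Then $\int_0^\infty r\omega_r(x)\,dr=1/(4\pi|x|)$. We set
\[
g^R:=\int_0^Rr\omega_r\,dr,\qquad K^R(x):=-\nabla g^R(x)=\theta(|x|/R)\,\frac{x}{4\pi|x|^3}.
\]
Here $\theta'(s)=4\pi s\omega'(s)$, so $\theta$ decreases from $\theta(0)=1$ and vanishes exactly for $s\ge1$. Moreover, $\dv K^R=\delta_0-m_R$, where $m(x):=-\omega'(|x|)/|x|$ is a smooth probability density. For $r<R$, the kernel $K^R-K^r$ is smooth, and $|\nabla^k(K^R-K^r)(x)|\lesssim(r+|x|)^{-2-k}$.

For $\gamma=\{x_i\}$, write $x_{ij}:=x_i-x_j$ and $d_i:=\min_{j\ne i}|x_{ij}|$. Define
\begin{equation}\label{field}
F_i^R:=\sum_{j\ne i}K^R(x_{ij}),\qquad E^{r,R}:=(K^R-K^r)*\gamma=-\int_r^R(\nabla\omega)_s*\nu\,ds .
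\end{equation}
Thus $F_i^R=F_i^r+E^{r,R}(x_i)$. The force in \eqref{sde} is, by definition, $F_i:=\lim_{R\to\infty}F_i^R$. Since $F_i^R$ is an average of sums over balls centered at $x_i$, it has the same limit as these sums whenever they converge.

Let $\cK_{C,q}$ be the compact set of all $x\in(\R^3)^{\Z^3}$ such that
\begin{equation}\label{temp}
|x_i-i|+1/d_i\le C\log^q\br i,\qquad i\in\Z^3 .
\end{equation}
We call $x$ \emph{tempered} if it belongs to some $\cK_{C,q}$. A continuous process $X$ is \emph{tempered} if, for each $T$, there is a $q$ such that, almost surely, $X$ stays in some $\cK_{C,q}$ during $[0,T]$.

For quantities depending on a point $y$ and a scale $r\ge1$, we write $U\prec V$ if $|U|\le C'V\log^{q'}\br{|y|+r}$, where $q'$ depends only on $q$, and $C'$ does not depend on $y,r$. For processes, $C'$ may be random but must be uniform in $t\le T$. Comparing $x_i$ with the unit cube at $i$, we get, for tempered $x$,
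\begin{equation}\label{static}
\nu(\psi)\prec r^3\|\nabla\psi\|_\infty\qquad\text{if }\operatorname{supp}\psi\subset B(y,r).
\end{equation}
Hence, by \eqref{field}, uniformly in $R\ge r$,
\begin{equation}\label{static2}
E^{1,r}(y)\prec1,\qquad E^{r,R}(y)-E^{r,R}(0)\prec1,\qquad \nabla^kE^{r,R}(y)\prec r^{-k}\quad(k\ge1).
\end{equation}
In particular, $\bar F_i:=\lim_{R\to\infty}(F_i^R-F_0^R)$ exists, uniformly on each $\cK_{C,q}$, and is continuous there. If $E^{1,R}$ converges at one point as $R\to\infty$, then it converges locally uniformly with all derivatives. We then say that \emph{the field converges}, and write $E:=E^{1,\infty}$. This is equivalent to the existence of the $F_i$, and it gives $\dv E^{r,\infty}=m_r*\nu$.

The energy at a site $z$ is
\[
\cE_z:=\int_{B(z,1)}|E|^2\,dx+\sum_{x_i\in B(z,1)}\ \sum_{j:\,0<|x_{ij}|\le1}\frac1{|x_{ij}|}.
\]
Note that $\gamma(B(z,1))^2\lesssim1+\cE_z$. The \emph{logarithmic length} of a finite set $S\subset\Z^3$ is
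\[
\len S:=\min\sum_{l=1}^{|S|}\log\br{y_l-y_{l-1}},
\]
where $y_0=0$ and the minimum is over all numerations $y_1,y_2,\dots$ of $S$. It is monotone in $S$. Suppose that $S'\supset S$ and that each point of $S'$ is joined to $S$, within $S'$, by steps of length at most $r$. Walking around a spanning forest, we see that
\begin{equation}\label{forest}
\len S'\le\len S+2|S'|\log\br r .
\end{equation}

We define $\Theta$ as the set of those $\gamma\in\Gamma$ which have a tempered labelling, whose field converges, and which satisfy the following condition: for each $\eps>0$ there is a $C_\eps$ such that, for all finite $S\subset\Z^3$,
\begin{equation}\label{theta}
\sum_{z\in S}\cE_z\le C_\eps\Big(\len S+|S|\max_{z\in S}\log^\eps\br z\Big).
\end{equation}
For a single site, this is the logarithmic bound $\cE_z\lesssim\log\br z$ familiar from \cite{FD,Fr}. For general $S$, it says that sites of large energy are sparse. The images of the sets $\cK_{C,q}$ in $\Gamma$ are compact, and it follows that $\Theta$ is a Borel set.

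By a \emph{solution} of \eqref{sde} we mean an adapted tempered process $X$, on a filtered probability space carrying independent Brownian motions $(B_i)_{i\in\Z^3}$, such that the forces $F_i(X(t))$ exist, are locally integrable in $t$, and \eqref{sde} holds.

\begin{thm}\label{main}
Let $\sigma>0$, let $\gamma\in\Theta$, and let $x$ be a tempered labelling of $\gamma$.

{\rm(a)} There is a solution $X$ of \eqref{sde} with $X(0)=x$ which is adapted to the augmented filtration of $(B_i)$.

{\rm(b)} Any two solutions which start at $x$ and have the same filtration and the same Brownian motions coincide almost surely.

{\rm(c)} Almost surely, $\gamma_t:=\{X_i(t)\}_{i\in\Z^3}$ belongs to $\Theta$ for all $t\ge0$.

{\rm(d)} The law ${\bf P}^\gamma$ of $(\gamma_t)_{t\ge0}$ does not depend on the labelling. The family $({\bf P}^\gamma)_{\gamma\in\Theta}$ is a time homogeneous strong Markov process on $\Theta$ with continuous paths.
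\end{thm}

\begin{rem}{\rm
Every configuration of density one which is periodic with respect to some lattice belongs to $\Theta$. Indeed, the marriage theorem, applied to two partitions of $\R^3$ into uniformly bounded cells of volume one, gives a labelling with $\sup_i|x_i-i|<\infty$. The field converges by Fourier expansion, and $\cE_z$ is bounded. One may also add or remove finitely many points.
}\end{rem}

\begin{rem}{\rm
For $C'$ large enough, $\sum_Se^{C|S|-C'\len S}<\infty$. Hence, a random configuration satisfies \eqref{theta} almost surely if there are $s,C>0$ such that $\mathbb E\exp(s\sum_{z\in S}\cE_z)\le e^{C|S|}$ for all finite $S$.
}\end{rem}

We will repeatedly use the following bound for a continuous local martingale $M$ with $M_0=0$:
\begin{equation}\label{expm}
\mathbb P(\exists t:\ M_t\ge s[M]_t+u)\le e^{-2su},\qquad s,u>0 .
\end{equation}

\section{Local energy estimates}\label{s3}

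Fix a smooth $\varphi_0$ with ${\bf1}_{B(0,1)}\le\varphi_0\le{\bf1}_{B(0,2)}$. For $y\in\R^3$ and $R\ge2$, put $\varphi:=\varphi_0((\cdot-y)/R)$ and
\begin{align*}
H(y,R)&:=\frac12\iint_{x\ne x'}\varphi(x)\varphi(x')g^R(x-x')\,\nu(dx)\,\nu(dx')+C_0\big(\gamma(\varphi)+R^3\big),\\
D(y,R)&:=\sum_{x_i\in B(y,R)}|F_i^R|^2 .
\end{align*}
The absolute constant $C_0$ is chosen in the next proof.

\begin{lem}\label{coer}
{\rm(i)} $H(y,R)\gtrsim R^3+\sum|x_{ij}|^{-1}$, the sum being over the pairs in $B(y,R)$ with $0<|x_{ij}|\le1$.

{\rm(ii)} There is a function $f\ge0$ with $\|f\|_2^2\lesssim H(y,R)$ such that, for all $z$, all $r\ge1$, and all $\psi\in C^1$ supported in $B(y,R)\cap B(z,r)$,
\[
|\nu(\psi)|\le\|\nabla\psi\|_\infty\int_{B(z,3r)}f\,dx .
\]

{\rm(iii)} If the field converges, then
\[
H(y,R)\lesssim R^3+\sum_{|z-y|\le4R}\cE_z,\qquad
\sum_{|z-y|\le R}\cE_z\lesssim H(y,8R)+R^3\sup_{B(y,2R)}|E^{R,\infty}|^2 .
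\]
\end{lem}

\noindent{\it Proof}. The Fourier transform of $g^R-g^1$ is $s_R(k)=c_0\int_1^Rr\hat\chi(rk)^2\,dr$. It increases with $R$, and $s_R(k)\lesssim\min(R^2,|k|^{-2},|k|^{-4})$. Since $\hat\chi\ge1/2$ on $B(0,2)$, we also have $s_R(k)\gtrsim(|k|^2+R^{-2})^{-1}$ for $|k|\le1$. Put
\[
H':=(2\pi)^{-3}\int s_R\,|\widehat{\varphi\nu}|^2\,dk,\qquad H'':=\sum_{i\ne j}\varphi(x_i)\varphi(x_j)g^1(x_{ij}).
\]
The double integral in $H$ equals $H'+H''+O(\gamma(\varphi)+R^3)$. We fix $C_0$ so that $H$ is comparable to $H'+H''+\gamma(\varphi)+R^3$. Let $n(x):=\int_{B(x,1)}\varphi\,d|\nu|$. We have $g^1(x)\gtrsim1/|x|$ for $|x|\le1/2$. Cutting space into cubes of diameter $1/2$, we obtain (i), as well as $\|n\|_2^2\lesssim H''+\gamma(\varphi)+R^3$.

Let $(-\Delta+R^{-2})U=\chi*(\varphi\nu)$. We estimate the frequencies $|k|\le1$ by $H'$, and the others by $\|\chi*(\varphi\nu)\|_2^2\lesssim\|n\|_2^2$. This gives $\|\nabla U\|_2^2+R^{-2}\|U\|_2^2\lesssim H$. For $\psi$ as in (ii), we have $|\psi|\le2R\|\nabla\psi\|_\infty$ and
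\[
\nu(\psi)=\int(\nabla\psi\cdot\nabla U+R^{-2}\psi U)\,dx+\int(\psi-\chi*\psi)\varphi\,d\nu .
\]
Thus (ii) holds with $f=C(|\nabla U|+|U|/R+n)$.

For the first bound in (iii), only $H'$ needs an argument. Write
\[
\varphi\nu=\dv(\varphi E)-\nabla\varphi\cdot E+\big(m*(\varphi\gamma)-\varphi\,(m*\gamma)\big)+\big(\varphi\gamma-m*(\varphi\gamma)\big).
\]
For the first term, use $s_R\lesssim|k|^{-2}$. The next two terms are supported in $B(y,2R+1)$ and are $O(R^{-1}(|E(x)|+\gamma(B(x,1))))$, so we use $s_R\lesssim R^2$. The last term contributes at most $C\|n\|_2^2$, because $s_R|1-\hat m|^2\lesssim(1+|k|^2)^{-2}$, which is the transform of a multiple of $e^{-|x|}$.

For the second bound, let $\varphi$ correspond to $(y,8R)$. On $B(y,2R)$, we have $E^{1,R}=(K^R-K^1)*(\varphi\nu)$. Now use Plancherel's formula and $|k|^2s_R^2\lesssim s_{8R}$.\quad$\square$\medskip

In the rest of this section,
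\[
\hat H:=H(y,8R),\qquad \hat D:=\sum_{x_i\in B(y,4R)}|F_i^R|^2 .
\]
We call a kernel $k(x,x')$ \emph{standard} if it is supported in $B(y,4R)^2$ and $|\partial^\alpha k(x,x')|\lesssim|x-x'|^{-1-|\alpha|}$ for $|\alpha|\le2$.

\begin{lem}\label{kern}
Let $R\ge1$ and let $k$ be standard. Then
\begin{gather}
\Big|\iint_{x\ne x'}k\,d\nu\,d\nu\Big|\lesssim\hat H\log(2R),\label{bil}\\
|\nabla^jE^{R,2R}|\lesssim R^{-j}(\hat H/R^3)^{1/2}\quad\text{on }B(y,4R),\qquad j=0,1,2.\label{far}
\end{gather}
If, in addition, $R\ge8$ and $\hat H\le R^{7/2}$, then $\gamma(B(y,4R))\lesssim R^3$, the sum of $|x_{ij}|^{-1}$ over all pairs in $B(y,4R)$ is $O(R^5)$, and
\begin{equation}\label{flux}
\sum_{x_i\in B(y,2R)}\Big|\int_{x'\ne x_i}k(x_i,x')\,\nu(dx')\Big|^2\lesssim R^2\hat H+R\hat D .
\end{equation}
\end{lem}

\noindent{\it Proof}. Let $f$ be given by Lemma~\ref{coer}(ii) for $(y,8R)$. Testing with derivatives of $K^{2R}-K^R$ gives \eqref{far}. Testing with bump functions gives
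\begin{equation}\label{count}
\gamma\big(B(z,r)\cap B(y,4R)\big)\lesssim r^3+(r\hat H)^{1/2},\qquad r\ge1 .
\end{equation}
Together with Lemma~\ref{coer}(i), this yields the bounds $O(R^3)$ and $O(R^5)$.

Split $k$ smoothly into a piece $k_0$ supported in $|x-x'|\le1$ and dyadic pieces $k_r$, $1\le r\lesssim R$, supported in $r/2\le|x-x'|\le2r$. By Lemma~\ref{coer}(i), the piece $k_0$ contributes $O(\hat H)$ to \eqref{bil}. Cut $k_r$ by a partition of unity at scale $r$, and apply Lemma~\ref{coer}(ii) in both variables. The part located near $z$ contributes at most $Cr^{-3}(\int_{B(z,Cr)}f)^2\lesssim\int_{B(z,Cr)}f^2$. Summing over $z$ and $r$ proves \eqref{bil}.

We turn to \eqref{flux}. We have $|\nu(k_r(x_i,\cdot))|^2\lesssim r^{-1}\int_{B(x_i,6r)}f^2$. By \eqref{count}, the sum over $i$ is $O((r^2+r^{-1/2}R^{7/4})\hat H)$. By Minkowski's inequality, the pieces $k_r$ together contribute $O(R^2\hat H)$. It remains to bound $\sum_ie_i^2$, where $e_i:=\sum_{j:\,0<|x_{ij}|\le1}|x_{ij}|^{-1}$.

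We use a virial identity, with a vector field as in the monotonicity formula for varifolds \cite{All}. Let $z\in B(y,2R)$ and $0<r\le1$. Put
\[
V(x):=\zeta(x-z)\,\frac{x-z}{(r^2+|x-z|^2)^{1/2}},
\]
where $\zeta$ is smooth and ${\bf1}_{B(0,2)}\le\zeta\le{\bf1}_{B(0,3)}$. Then
\[
\sum_jV(x_j)\cdot F_j^R=\frac12\sum_{j\ne l}(V(x_j)-V(x_l))\cdot K^R(x_{jl}).
\]
By \eqref{count}, the left hand side is $O(\hat H^{1/4}\hat D^{1/2})$. On $B(z,2)$, the field $V$ is the gradient of a convex function, whose Hessian is at least $c/r$ on $B(z,r)$. So all pairs in $B(z,2)$ contribute non-negative terms, and each pair in $B(z,r)$ contributes at least $c/r^2$.

Consider the other pairs. If $|x_{jl}|\le1$, the segment between the two points lies outside $B(z,1)$, where $|\nabla V|\lesssim1$. These pairs contribute $O(\hat H)$. By \eqref{count}, the pairs with $|x_{jl}|>1$ contribute $O(\hat H^{1/2}(R+\hat H^{1/2}))=O(\hat H)$. Hence, $n:=\gamma(B(z,r))$ satisfies
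\[
n(n-1)\lesssim r^2\Phi,\qquad\Phi:=\hat H+\hat H^{1/4}\hat D^{1/2}.
\]
Take $z=x_i$. There are $O(r\Phi^{1/2})$ other points within distance $r$ of $x_i$, and none if $r<c\Phi^{-1/2}$. Thus $e_i\lesssim\Phi^{1/2}\log\br\Phi\lesssim\Phi^{4/7}$. Since $\sum_ie_i\lesssim\hat H$, Young's inequality gives
\[
\sum_ie_i^2\lesssim\hat H^{11/7}+\hat H^{8/7}\hat D^{2/7}\lesssim\hat H^{11/7}+R^{-2/5}\hat H^{8/5}+R\hat D\lesssim R^2\hat H+R\hat D.\quad\square
\]

We now let the configuration move. Let $X$ be a tempered process whose field converges and which satisfies
\[
dX_i=(F_i(X)-c_t)\,dt+\sigma\,dB_i ,
\]
where $c_t$ does not depend on $i$. To include periodic systems, we allow any two of the $B_i$ to be either independent or identical. Let $M(y,R)$ be the martingale part of $H_t(y,R)$.

Let $\cF$ be a set of pairs $(y,R)$, with $y\in\Z^3$ and $R$ dyadic, which contains $(y,2R)$ along with $(y,R)$. Let $N$ be a function on $\cF$ such that
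\[
R^3\le N(y,R)\le R^{17/5},\qquad N(y,2R)\le16N(y,R).
\]

\begin{thm}\label{boot}
There are positive constants $\eta$, $C_T$, $R_T$, depending only on $\sigma$ and $T$, with the following property. Suppose that $R\ge R_T$ throughout $\cF$. Consider the event on which:

{\rm(A)} $\sup_{t\le T}(H_t+D_t)/N$ tends to zero at infinity in $\cF$;

{\rm(B)} on $\cF$, we have $H_0\le N$ and $M_t\le\eta\int_0^t\sum_i|\nabla_iH_s|^2\,ds+N$ for $t\le T$;

{\rm(C)} at each time $t\le T$ at which $H_t\le2C_TN$ on all of $\cF$, we have $|E_t^{R,\infty}-c_t|\le R^{2/3}$ on $B(y,4R)$ for all $(y,R)\in\cF$.

Almost surely on this event, $\sup_{t\le T}H_t\le C_TN$ and $\int_0^TD_t\,dt\le C_TN$ on $\cF$.
\end{thm}

\noindent{\it Proof}. Put $h(t):=\sup_\cF H_t/N$ and $\tilde h(t):=\sup_\cF N^{-1}\int_0^tD_s\,ds$. By (A), these functions are finite and continuous. We work up to the first time at which $h=2C_T$. Fix $(y,R)\in\cF$. Then $\hat H\lesssim hN$, and $\hat H\le R^{7/2}$ if $R_T$ is large.

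The drift of $X_i$ is $F_i^R+v(X_i)$, where $v:=E^{R,\infty}-c_t$. Summing \eqref{far} over the scales $R,2R,\dots$, we get, on $B(y,4R)$,
\begin{equation}\label{vb}
|E^{R,8R}|+R|\nabla v|+R^2|\nabla^2v|\lesssim(hN/R^3)^{1/2}\le R^{2/3}.
\end{equation}
In particular, $\hat D\le2D(y,8R)+ChN$. Put $k(x,x'):=\varphi(x)\varphi(x')g^R(x-x')$. The drift of $H$ has three parts.

\emph{The force $F^R$.} We have $\nabla_iH=-\varphi(X_i)^2F_i^R+G_i$, where $G_i-C_0\nabla\varphi(X_i)$ is the integral over $x'\ne X_i$, with respect to $\nu$, of
\[
\varphi(x)(\varphi(x')-\varphi(x))\nabla g^R(x-x')+\nabla\varphi(x)\,\varphi(x')g^R(x-x')
\]
at $x=X_i$. This is $R^{-1}$ times a standard kernel. By \eqref{flux}, $\sum_i|G_i|^2\lesssim\hat H+\hat D/R$. Therefore,
\[
\sum_iF_i^R\cdot\nabla_iH\le-D+\eta\hat D+C\eta^{-1}(\hat H+\hat D/R),\qquad\sum_i|\nabla_iH|^2\lesssim\hat H+\hat D .
\]

\emph{The field $v$.} Writing $\gamma=\nu+dx$ and integrating by parts, we get
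\[
\sum_iv(X_i)\cdot\nabla_iH=\frac12\iint_{x\ne x'}(v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'})k\,d\nu\,d\nu-\nu(\psi)+C_0\gamma(v\cdot\nabla\varphi),
\]
where $\psi:=\varphi\,(g^R*(\varphi\dv v))$. By (C) and \eqref{vb}, the kernel in the double integral is $R^{-1/3}$ times a standard one. So the first term is $O(\hat H)$ by \eqref{bil}. The last term is $O(R^3)$. Finally, $\|\nabla\psi\|_\infty\lesssim(hN/R^3)^{1/2}$, and Lemma~\ref{coer}(ii) gives $|\nu(\psi)|\lesssim hN$.

\emph{The It\^o term.} Away from the origin, $\Delta g^R=m_R=O(R^{-3})$. Also, $\nabla\varphi(x)\varphi(x')-\varphi(x)\nabla\varphi(x')=O(|x-x'|/R^2)$. Hence
\[
|(\Delta_x+\Delta_{x'})k|+|\nabla_x\cdot\nabla_{x'}k|\lesssim R^{-2}|x-x'|^{-1}.
\]
The one-particle terms of $H$ have bounded Laplacians. By Lemma~\ref{kern}, the It\^o term is $O(R^3)$, whichever of the $B_i$ coincide.

We integrate in time, use (B), divide by $N$, and take the supremum over $\cF$. This gives
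\[
\max(h(t),\tilde h(t))\le2+C\big(\eta+(\eta R_T)^{-1}\big)\tilde h(t)+C_\eta\int_0^th\,ds .
\]
Choose $\eta$ small and $R_T$ large, so that the coefficient of $\tilde h$ is at most $1/2$. Then both $h$ and $\tilde h$ are at most $4+2C_\eta\int_0^th\,ds$, hence at most $C_T:=4e^{2C_\eta T}$. This constant does not depend on $R_T$. So $h$ never reaches $2C_T$.\quad$\square$

\section{Construction of a weak solution}\label{s4}

Let $x$ be tempered. A \emph{periodic approximation} of $x$ is a sequence $x^n\to x$, contained in a single set $\cK_{C,q}$, such that $x^n_{i+nk}=x^n_i+nk$ for all $i,k\in\Z^3$.

Such sequences exist. For large $n$, keep the points $x_i$ with $|i|\le n/4$. For any other label $i$ in $(-n/2,n/2]^3$, let $s$ be the minimum of $1/4$ and of the $d_j$ with $x_j\in B(i,1)$. The ball $B(i,s)$ contains a point at distance at least $s/2$ from all the $x_j$. Take it as $x_i^n$, and extend periodically.

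Let $X^n$ be the periodic solution of \eqref{sde} starting at $x^n$, in which particle $i$ is driven by $B_{[i]}$. Here $[i]$ is the representative of $i$ modulo $n$ in $(-n/2,n/2]^3$. By Fourier expansion, $X^n$ is the gradient system of $n^3$ particles on a torus whose pair potential is the periodic Green function. Its energy is bounded below and has constant Laplacian away from collisions. So, by It\^o's formula, it is globally defined and has no collisions. We put
\[
\tilde X_i^n(t):=X_i^n(t)-\int_0^tF_0(X^n)\,ds=X_i^n(t)-X_0^n(t)+x_0^n+\sigma B_0(t).
\]

\begin{lem}\label{per}
There is a $q'$ such that, for all $T,\delta>0$, there is a $C'$ for which
\[
\mathbb P\big(\tilde X^n(t)\in\cK_{C',q'}\text{ for all }t\le T\big)\ge1-\delta\qquad\text{for all }n .
\]
\end{lem}

\noindent{\it Proof}. By \eqref{static}, $\chi_r*(\varphi\nu)\prec1/r$ for $1\le r\le R$. Since $H'=c_0\int_1^Rr\|\chi_r*(\varphi\nu)\|_2^2\,dr$, every tempered configuration satisfies
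\begin{equation}\label{Hstat}
H(y,R)+D(y,R)\prec R^3 .
\end{equation}
If $q=0$, the bound is $O(R^3\log^2R)$. Take $p\ge\max(3,q)$ larger than the exponent of the logarithm in \eqref{Hstat} for the $x^n$. For a large dyadic $R_0$, put
\[
\cF:=\{(y,R):R\ge R_0\log^{4p}\br y\},\qquad N(y,R):=R^3\log^p\br{|y|+R}.
\]
Let $\dot O=E_t^{R_0,\infty}(O)$, $O(0)=0$, where the field is that of $X^n$. We apply Theorem~\ref{boot} to $X:=X^n-O$, for which $c_t=E_t^{R_0,\infty}(0)$.

Condition (A) holds because a periodic path satisfies \eqref{temp} with $q=0$. At most $CR^3$ particles in $B(y,2R)$ share a Brownian motion, so $d[M]\lesssim R^3\sum_i|\nabla_iH|^2dt$. By \eqref{expm}, condition (B) fails with probability at most $\sum_\cF\exp(-c\log^p\br{|y|+R})$. This is less than $\delta/2$ for large $R_0$.

To check (C), let $r\ge|y|+R$ be the smallest such dyadic number, and let $z\in B(y,4R)$. Write
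\[
E^{R,\infty}(z)-c_t=E^{R,r}(z)-E^{R_0,r}(0)+\big(E^{r,\infty}(z)-E^{r,\infty}(0)\big).
\]
We apply \eqref{far} with center $y$ to the first term, and with center $0$ to the others. The result is $O(\log^{p/2+1}\br{|y|+R})$, which is at most $R^{2/3}$ for large $R_0$.

Now consider a particle of $X$ located at $z$. Let $y$ be the nearest site, and take the smallest $R$ with $(y,R)\in\cF$. By Theorem~\ref{boot}, $\hat H\le R^{7/2}$. So the particle has $1/d_i\lesssim R^{7/2}$, and its drift is $O(R^{10})=O(\log^{40p}\br z)$. With probability at least $1-\delta/2$, we also have $\sup_{t\le T}|B_i(t)|\lesssim\log\br i$ for all $i$. Thus $\sup_t|X_i-i|\lesssim\log^p\br i+\sup_t\log^{40p}\br{X_i}$, which implies $\sup_t|X_i-i|\lesssim\log^{40p}\br i$. The lemma follows with $q'=40p$.\quad$\square$\medskip

The next lemma shows that, at large scales, the charge relaxes at rate one, whatever the particles do at small scales. It is a pathwise form of a dynamical sum rule, cf.\ \cite{Mar}.

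\begin{lem}\label{relax}
Let $X$ be a tempered process with $dX_i=(\bar F_i(X)+c_t)\,dt+\sigma\,dB_i$, where the $B_i$ are independent and $c$ is adapted and locally integrable. Then, for each smooth $\psi$ supported in $B(0,1)$,
\begin{equation}\label{rel1}
\psi_r*(\nu_t-e^{-t}\nu_0)(y)\prec r^{-2}.
\end{equation}
If the field converges at $t=0$, then it converges at all times, and
\begin{equation}\label{rel2}
E_t^{r,\infty}(y)-e^{-t}E_0^{r,\infty}(y)\prec r^{-1},\qquad E_t^{r,\infty}(y)\prec1 .
\end{equation}
\end{lem}

\noindent{\it Proof}. By \eqref{static}, the derivatives of $\psi_r*\nu_t(y)$ in $y$ and $r$ are $\prec r^{-2}$. So we may assume that $(y,r)\in\Z^3\times\N$. Put $u:=\psi_r(y-\cdot)$. The drift of $X_i$ is $F_i^r+v(X_i)$, where
\[
v:=c_t-F_0^r+\lim_{R\to\infty}\big(E^{r,R}-E^{r,R}(X_0)\big).
\]
We have $\dv v=m_r*\nu$. By \eqref{static2}, $v\prec1+|c_t|$ and $\nabla v\prec1/r$ on $B(y,r)$. Writing $\gamma=\nu+dx$, we obtain
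\begin{align*}
\sum_i\nabla u(X_i)\cdot v(X_i)&=\nu(\nabla u\cdot v)-\nu(m_r*u),\\
\sum_i\nabla u(X_i)\cdot F_i^r&=\frac12\iint_{x\ne x'}(\nabla u(x)-\nabla u(x'))\cdot K^r(x-x')\,d\nu\,d\nu-\nu(u-m_r*u).
\end{align*}
The last terms of the two lines add up to $-\nu(u)$. By \eqref{static}, $\nu(\nabla u\cdot v)\prec(1+|c_t|)r^{-2}$. The kernel in the double integral is $r^{-5}$ times a standard one, so the integral is $\prec r^{-2}$ by \eqref{bil} and \eqref{Hstat}. The It\^o term is also $\prec r^{-2}$.

The martingale part $M$ of $\nu_t(u)$ has $[M]_T\prec r^{-5}$. By \eqref{expm} and the Borel--Cantelli lemma, $\sup_{t\le T}|M_t|\le r^{5/2}[M]_T+3r^{-5/2}\log\br{|y|+r}$ for all but finitely many $(y,r)$. Solving the linear equation for $\nu_t(u)$ gives \eqref{rel1}. Then \eqref{rel2} follows from \eqref{field} and \eqref{static2}.\quad$\square$

\begin{cor}\label{weak}
Suppose that the field of $x$ converges. The laws of $(\tilde X^n,B)$ are tight. For each limit point $(\tilde X,B)$, the process $X_i:=\tilde X_i+\int_0^\cdot F_0(\tilde X)\,ds$ is a solution of \eqref{sde} starting at $x$.
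\end{cor}

\noindent{\it Proof}. For fixed $i$ and large $n$, we have $d\tilde X_i^n=\bar F_i(\tilde X^n)\,dt+\sigma\,dB_i$. The function $\bar F_i$ is bounded and continuous on each $\cK_{C',q'}$. So Lemma~\ref{per} gives tightness. It also shows that a limit point is tempered and satisfies the same equation. The independence of the future increments of $B$ from the joint past passes to the limit. By Lemma~\ref{relax}, $F_0(\tilde X(t))$ exists and is locally bounded in $t$. The claim follows because the forces are translation invariant.\quad$\square$

\section{Invariance of the state space}\label{s5}

Let $X$ be any solution starting at a tempered labelling of $\gamma\in\Theta$, and fix $T$. Lemma~\ref{relax} applies with $c_t=F_0$. From now on, $\rho$ is a large dyadic number and
\[
L:=\log\rho .
\]
Constants may depend on $\gamma$, $\sigma$, $T$ and the exponent $q$ of $X$, but not on $\rho$.

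By \eqref{static2} and \eqref{rel2}, we can fix a dyadic $\ell\ge L$, comparable to a power of $L$, such that the following holds almost surely for all large $\rho$ and all $t\le T$:
\begin{equation}\label{wind}
\begin{gathered}
|E_t^{\ell,\infty}-e^{-t}E_0^{\ell,\infty}|+|\nabla E_t^{\ell,\infty}|\le1\quad\text{on }B(0,2\rho^3),\\
|E_t^{R,\infty}|\le R^{2/3}\quad\text{on }B(0,\rho^3+4R),\quad R\ge\ell .
\end{gathered}
\end{equation}
Put $\cD_z:=\int_0^T\sum_{X_j\in B(z,1)}(|F_j|^2+|F_j^\ell|^2)\,dt$.

\begin{thm}\label{multi}
For each $c\in(0,1/100)$ there is a non-random $C$ such that, almost surely, for all large $\rho$ and all sets of sites $S\subset B(0,\rho^3)$,
\begin{gather}
\sup_{t\le T}\sum_{z\in S}\cE_z(t)+\sum_{z\in S}\cD_z\le C\big(\len S+L+|S|L^{10c}\big),\label{m1}\\
\big|\{z\in S:\sup\nolimits_{t\le T}\cE_z(t)\ge L^{11c}\}\big|\le CL^{-c/2}(\len S+L).\label{m2}
\end{gather}
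In particular, almost surely, $\gamma_t\in\Theta$ for all $t\le T$.
\end{thm}

\noindent{\it Proof}. Fix $\alpha\in(0,1/3)$ such that $\ell^{2\alpha}\le L^c$ for large $\rho$. Let $R_1$ be the smallest dyadic number above $L^{3c}$, and put
\[
N(R):=R^3(L^cR^{-\alpha}+R^\alpha)\ge L^{c/2}R^3 .
\]
For a site $y\in B(0,\rho^3)$ and a dyadic $R\ge R_1$, call $(y,R)$ a \emph{defect} if one of the two inequalities in condition (B) of Theorem~\ref{boot} fails for it. We claim that, almost surely for large $\rho$, each family of defects $(y_l,R^{(l)})$ with disjoint balls $B(y_l,4R^{(l)})$ satisfies
\begin{equation}\label{def}
\sum_lN(R^{(l)})\lesssim\len\{y_l\}+L .
\end{equation}
We may treat the two kinds of defects separately.

Suppose that $H_0>N$ for each member of the family. By \eqref{Hstat}, all the radii are at most $\rho^3$. Apply Lemma~\ref{coer}(iii), then \eqref{theta} with $\eps=c/3$ to the set of all sites in the balls, and then \eqref{forest}. We get
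\[
\sum_lN(R^{(l)})\lesssim\len\{y_l\}+L^{c/3}\sum_l(R^{(l)})^3 .
\]
The last term is absorbed by the left hand side.

Next, consider a fixed family with disjoint balls. The martingales $M(y_l,R^{(l)})$ have zero mutual covariations. Stop each exponential martingale when the corresponding inequality fails, and take the product. This shows that all the inequalities fail with probability at most $\exp(-2\eta'\sum_lN(R^{(l)}))$, where $\eta':=\eta/\sigma^2$. We sum over the families with $\eta'\sum_lN(R^{(l)})\ge4\len\{y_l\}+L$. For large $\rho$, the sum is at most
\[
e^{-L}\sum_{k\ge1}\Big(\sum_{y\in\Z^3}\br y^{-4}\sum_{R\ge R_1}e^{-\eta'R^3}\Big)^k\le\frac1\rho .
\]
Now \eqref{def} follows from the Borel--Cantelli lemma.

Let $R_y\ge R_1$ be the smallest dyadic number such that there is no defect $(y,R)$ with $R\ge R_y$. By \eqref{def}, $R_y^3\lesssim L$. We apply Theorem~\ref{boot}, with $c_t=0$, to $\cF=\{(y,R):R\ge R_y\}$ for a fixed $y$. Condition (A) follows from \eqref{Hstat}, and (B) holds by definition. For $R\ge\ell$, condition (C) is contained in \eqref{wind}.

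To treat $R\le\ell$, we note that
\[
m*E^{\ell,R'}-m_\ell*E^{1,R'}=-(K^\ell-K^1)*m_{R'}*\nu\to0\qquad\text{as }R'\to\infty .
\]
Thus $m*E_0^{\ell,\infty}=m_\ell*E_0$. By \eqref{theta} and \eqref{forest}, $|m_\ell*E_0|^2\lesssim L^{c/2}$ on $B(0,2\rho^3)$. So, by \eqref{wind}, $|E_t^{\ell,\infty}|^2\lesssim L^{c/2}$ on $B(y,4\ell)$. For $r\le\ell$, the ratio $N(r)/r^3$ is comparable to $L^cr^{-\alpha}$. Therefore, whenever $H_t\le2C_TN$ on $\cF$, summation of \eqref{far} gives
\begin{equation}\label{wind2}
|E_t^{R,\ell}|^2+|E_t^{R,\infty}|^2\lesssim N(R)/R^3\quad\text{on }B(y,4R),\qquad R_y\le R\le\ell .
\end{equation}
This implies (C). Theorem~\ref{boot}, Lemma~\ref{coer}(iii) and \eqref{wind2} now yield
\begin{equation}\label{ball}
\sup_{t\le T}\sum_{|z-y|\le4R_y}\cE_z(t)+\sum_{|z-y|\le4R_y}\cD_z\lesssim N(R_y).
\end{equation}

If $R_y=R_1$, the right hand side is $O(L^{10c})$. Let $S'$ consist of the other sites of $S$. For $y\in S'$, the pair $(y,R_y/2)$ is a defect. Select the balls $B(y,2R_y)$, $y\in S'$, greedily in order of decreasing radius, so that the selected ones are disjoint. Their doubles cover $S'$. By \eqref{def}, the sum of $N(R_y)$ over the selected balls is $O(\len S+L)$. This and \eqref{ball} give \eqref{m1}. The set in \eqref{m2} lies in $S'$, and $|S'|\lesssim\sum R_y^3\le L^{-c/2}\sum N(R_y)$. This gives \eqref{m2}.

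Finally, given $S$, take the smallest $\rho$ for which \eqref{m1} applies. Then $L$ is at most a random constant times $\max_S\log\br z\le\len S$. Since $c$ is arbitrarily small, $\gamma_t$ satisfies \eqref{theta}.\quad$\square$

\section{Pathwise uniqueness}\label{s6}

Let $X$ and $X'$ be two solutions as in Theorem~\ref{main}(b). We use the same $T$, $q$ and $\ell$ for both. Let $G_\rho$ be the event on which both solutions satisfy:
\begin{itemize}
\item the bounds \eqref{temp}, \eqref{static2} and \eqref{rel2}, with constants at most $L$;
\item the bounds \eqref{wind};
\item the bound \eqref{m1} with $c=10^{-4}$, and the bound \eqref{m2} with $c=1/500$.
\end{itemize}
Then $\mathbb P(G_\rho)\to1$. On $G_\rho$, a unit ball centered in $B(0,\rho^3/2)$ contains $O(L^{1/2})$ particles.

Put $a:=L^{-1/40}$. Call a particle \emph{close} if $d_i\le a$. A site $y\in B(0,2\rho^2)$ is \emph{$X$-bad} if $B(y,1)$ contains a close particle of $X$ at some time $t\le T$. It is \emph{bad} if it is $X$-bad or $X'$-bad. By \eqref{m2}, each set $S$ of bad sites satisfies, on $G_\rho$,
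\begin{equation}\label{sparse}
|S|\lesssim L^{-1/1000}(\len S+L).
\end{equation}

\subsection{Amplification by close encounters}

For a set of sites $S\subset B(0,2\rho^2)$, fix a smooth $w:\R^3\to[0,1]$ which equals $1$ on $S+B(0,3)$ and vanishes outside $S+B(0,4)$. Its first two derivatives can be bounded independently of $S$. Define a symmetric finite-rank operator $A$ by
\[
(A\xi)_i:=\sum_{j\ne i}w(X_i)w(X_j)\nabla K^a(X_{ij})(\xi_i-\xi_j),
\]
and let $\kappa_S(t)\ge0$ be its largest eigenvalue. We call $S$ \emph{isolated} if, at all times $t\le T$, each close particle of $X$ in $S+B(0,5)$ lies in $S+B(0,2)$.

\begin{lem}\label{trap}
Let $\eps>0$, and let $\rho$ be sufficiently large. For each $S$ there is a random variable $Z_S\ge0$ with $\mathbb EZ_S\le1$ such that
\[
\exp\int_0^T\kappa_S\,dt\le Z_S\,e^{\eps(\len S+L)}
\]
whenever $G_\rho$ occurs and $S$ is an isolated set of $X$-bad sites.
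\end{lem}

\noindent{\it Proof}. It suffices to prove this for $\eps<1/2$, with $C\eps$ in place of $\eps$ in the conclusion. Below, $C$ does not depend on $\eps$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Put
\[
b_i:=w(X_i)F_i^\ell,\qquad\Lambda_0:=L+|S|,\qquad\Lambda:=(\Lambda_0^2+\|A\|^2)^{1/2}.
\]

\emph{Step 1. A test function.} Choose a polynomial $P$ such that
\[
\eps\le P(s)-\frac{(s-\eps/4)_+}{s^2}\le2\eps,\qquad|s|\le1 .
\]
Put $G:=\Lambda^{-1}P(A/\Lambda)$. Then $G\ge\eps/\Lambda$, and the spectrum of $GA$ lies in $[-2\eps,1+2\eps]$. Summing $s^2P(s)\ge\eps s^2+(s-\eps/4)_+$ over the eigenvalues of $A/\Lambda$, we get
\begin{equation}\label{trace}
\tr(GA^2)\ge\kappa_S+\tfrac34\eps\Lambda-\eps\Lambda_0 .
\end{equation}
Let $u:[0,\infty)\to[0,1]$ be smooth and compactly supported, with $|u'|\le\eps$, and with $u=1$ on $[0,2(\eps\sigma^2)^{-1}\max_{[-1,1]}P]$. Define
\[
\Psi(b,A):=\exp\Big(-\int_0^{b\cdot Gb/\sigma^2}u(s)\,ds\Big).
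\]
Then $c_\eps\le\Psi\le1$. The derivatives of $\Psi$ vanish unless $|b|^2\le C_\eps\Lambda$. For $j+k\le2$, the multilinear form $\partial_b^j\partial_A^k\Psi$ has norm at most $C_\eps\Lambda^{-j/2-k}$ with respect to $|\cdot|$ and $\|\cdot\|$. Since $P$ is a polynomial, these bounds do not depend on the dimension.

Write $d\Psi=\Psi\,\Upsilon\,dt+d(\text{local martingale})$ along the process. It\^o's formula applies because only finitely many particles visit a bounded set during $[0,T]$. The process $\Psi\exp(-\int_0^t\Upsilon\,ds)$ is a positive local martingale. So $Z_S:=c_\eps\exp(-\int_0^T\Upsilon\,dt)$ has expectation at most one. It remains to bound $\Upsilon$ on the event in the statement.

\emph{Step 2. The main term.} We shall see in Step 3 that $db=Ab\,dt+\sigma A\,dB$ up to small errors. With $A$ frozen, this motion contributes to $\Upsilon$ the quantity
\[
\Upsilon_0=\frac2{\sigma^2}\,b\cdot\big((u^2-u')(GA)^2-uGA\big)b-u\tr(GA^2),
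\]
where $u$ and $u'$ are evaluated at $b\cdot Gb/\sigma^2$. The spectrum of $uGA$ lies in $[-2\eps,1+2\eps]$, so the first term is at most $C\eps|b|^2$. If $u=1$, we use \eqref{trace}. If $u<1$, then $\eps|b|^2\ge2\Lambda\ge\kappa_S+\eps\Lambda$, while $\tr(GA^2)\ge0$. In both cases,
\begin{equation}\label{mainterm}
\Upsilon_0\le-\kappa_S-\tfrac34\eps\Lambda+C\eps(|b|^2+\Lambda_0).
\end{equation}

\emph{Step 3. The errors.} In this step, $i$ runs over the particles in the support of $w$. There are $O(L^{1/2}|S|)$ of them. Since $S$ is isolated, $w=1$ near each close one. We have $|\nabla K^a(x)|\gtrsim|x|^{-3}$ for $|x|\le a/2$, and hence
\[
\sum_id_i^{-6}\lesssim\|A\|^2+a^{-6}L^{1/2}|S|\lesssim\Lambda^2 .
\]
In particular, $1/d_i\lesssim\Lambda^{1/3}$. We claim that $\lambda_i:=\sum_{j:\,0<|X_{ij}|\le a}|X_{ij}|^{-3}$ satisfies
\begin{equation}\label{lam}
|\lambda|:=\Big(\sum_i\lambda_i^2\Big)^{1/2}\lesssim\Lambda\log\Lambda .
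\end{equation}
Indeed, for $r\le a$, cut space into cubes $Q$ of side $r$. Let $n_Q$ be the number of particles $i$ in $Q$ with $d_i\le r$. The balls of radii $d_i/2$ around them do not overlap, so $\sum d_i^3\lesssim r^3$. By Jensen's inequality, $n_Q^3r^{-6}\lesssim\sum d_i^{-6}$, the sums being over these particles. So the pairs with $r/2<|X_{ij}|\le r$ contribute at most $C(\sum_Qn_Q^3r^{-6})^{1/2}\lesssim\Lambda$ to $|\lambda|$. There are $O(\log\Lambda)$ relevant scales, which proves \eqref{lam}.

By \eqref{wind}, two particles at distance at most $a$ in the support of $w$ satisfy $|F_i-F_j|\le2|b|+1$. Each further derivative of $\nabla K^a(X_{ij})$ costs a factor $O(\Lambda^{1/3})$. Let $\mu$ be the drift of $A$, and let $\tau^2$ be the sum of the rates of quadratic variation of all its entries. On the set $|b|^2\le C_\eps\Lambda$, we get from \eqref{lam}
\begin{equation}\label{dA}
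\|\mu\|\le C_\eps\Lambda^{11/6}\log\Lambda,\qquad\tau\lesssim\Lambda^{4/3}\log\Lambda .
\end{equation}

To describe $db$, put $n_j:=\gamma_t(B(X_j,1))$ and
\begin{gather*}
W:=\sum_{y\in S}\ \sum_{X_j\in B(y,2\ell)}\br{X_j-y}^{-3}\big(|F_j|^2+|F_j^\ell|^2+n_j\big),\\
\varrho_i:=\sum_{j:\,0<|X_{ij}|\le\ell}(a+|X_{ij}|)^{-3}.
\end{gather*}
We have $\varrho_i\lesssim a^{-3}L^{1/2}\log L\lesssim L^{3/5}$. Bounding the product of the particle numbers in two unit cubes by the sum of their squares, we also get $\sum_i\varrho_i\lesssim a^{-3}W\log L$. Now
\[
dF_i^\ell=\sum_{j\ne i}\nabla K^\ell(X_{ij})\,(dX_i-dX_j)-\sigma^2\sum_{j\ne i}\nabla m_\ell(X_{ij})\,dt .
\]
Splitting $K^\ell=K^a+(K^\ell-K^a)$, we obtain
\[
db=(Ab+\beta)\,dt+\sigma(A+J)\,dB .
\]
The vector $\beta$ consists of the following terms:
\begin{itemize}
\item $A$ applied to $(E^{\ell,\infty}(X_j))_j$, which is $O(|\lambda|)$ by \eqref{wind};
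\item the sums $w(X_i)\sum_j\nabla(K^\ell-K^a)(X_{ij})(F_i-F_j)$, whose norm is $O(L^{3/5}W^{1/2})$ by the Cauchy--Schwarz inequality;
\item the term with $\nabla m_\ell$ and the covariation of $w(X_i)$ with $F_i^\ell$, which are $O(1+\varrho_i)$, because $\nabla w$ vanishes at close particles;
\item $F_i^\ell$ times the drift of $w(X_i)$, whose norm is $O(W)$.
\end{itemize}
The matrix $J$ comes from $\nabla(K^\ell-K^a)$ and from $F_i^\ell\otimes\nabla w(X_i)$. Therefore,
\begin{equation}\label{db}
|\beta|\lesssim\Lambda\log\Lambda+L^{3/5}W^{1/2}+W,\qquad\|J\|^2\lesssim\sum_i\varrho_i^2+W\lesssim L^{7/10}W .
\end{equation}
By the bounds on the derivatives of $\Psi$, the difference $|\Upsilon-\Upsilon_0|$ vanishes unless $|b|^2\le C_\eps\Lambda$, and is at most
\[
C_\eps\Big(\frac{|\beta|}{\Lambda^{1/2}}+\|J\|+\frac{\|J\|^2}{\Lambda}+\frac{\|\mu\|}{\Lambda}+\frac{\tau^2}{\Lambda^2}+\frac{\tau(\Lambda+\|J\|)}{\Lambda^{3/2}}\Big).
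\]
Since $\Lambda\ge L$, it follows from \eqref{dA}, \eqref{db} and Young's inequality that, for large $\rho$, this is at most $\frac34\eps\Lambda+L^{-1/5}W$. Thus, by \eqref{mainterm},
\begin{equation}\label{final}
\kappa_S\le-\Upsilon+C\eps(|b|^2+\Lambda_0)+L^{-1/5}W .
\end{equation}

Finally, apply \eqref{m1} to the translates $S+z$, $|z|\le3\ell$, and use \eqref{sparse}. This gives
\[
\int_0^T(|b|^2+\Lambda_0)\,dt\lesssim\len S+L,\qquad\int_0^TW\,dt\lesssim(\len S+L)\log L .
\]
The lemma follows by integrating \eqref{final}.\quad$\square$

\subsection{Propagation between encounters}

In this subsection we work on $G_\rho$. Put $\delta:=X-X'$, $I:=\Z^3\cap B(0,\rho^2)$, and $\ell_0:=8L\log^q\br{\rho^3}$. For distinct $i,j\in I$, we choose $3\times3$ matrices $\cA_{ij}=\cA_{ji}$ such that
\[
\cA_{ij}(\delta_i-\delta_j)=(K^\rho-K^a)(X_{ij})-(K^\rho-K^a)(X'_{ij}).
\]
If $|i-j|\ge\ell_0$, we take the average of $\nabla K^\rho$ over the segment from $X'_{ij}$ to $X_{ij}$. This segment lies in $B(i-j,\ell_0/4)$. If $|i-j|<\ell_0$, we take the matrix of smallest Hilbert--Schmidt norm. Joining $X_{ij}$ to $X'_{ij}$ by a radial segment and a circular arc, we see that $|\cA_{ij}|\lesssim(a+|X_{ij}|)^{-3}+(a+|X'_{ij}|)^{-3}$. It follows that
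\[
\sum_j|\cA_{ij}|\lesssim L,\qquad\cA_{ij}=0\quad\text{for }|i-j|>2\rho .
\]
Define $(\cA\xi)_i:=\sum_{j\in I}\cA_{ij}(\xi_i-\xi_j)$. Note that $\sum_i(\cA\xi)_i=0$ for every $\xi$. Put $\varpi_i:=\min(1,\rho^{-1}e^{|i|/\rho})$.

\begin{lem}\label{mol}
There is a constant $C_*$ such that the operator norm of $\cA$ is at most $C_*L-1$ in each of the following spaces:

{\rm(i)} $\ell^2(I)$;

{\rm(ii)} the space with norm $\max_i|\xi_i|/\varpi_i$;

{\rm(iii)} for any $y\in I$, the space of $\xi$ with $\sum_i\xi_i=0$, with norm $\max_i(\ell_0+|i-y|)^4|\xi_i|$.
\end{lem}

\noindent{\it Proof}. Cases (i) and (ii) follow from the row sum bound and the range of $\cA$. For (iii), let $\xi$ have norm one, and put $r:=\ell_0+|i-y|$. Let $I':=\{j\in I:\ell_0+|j-y|<r/4\}$. The terms of $(\cA\xi)_i$ containing $\xi_i$, or $\xi_j$ with $j\notin I'$, sum to $O(Lr^{-4})$. For $j\in I'$,
\[
|\cA_{ij}-\nabla K^\rho(i-y)|\lesssim(\ell_0+|j-y|)\,r^{-4}.
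\]
These errors also contribute $O(Lr^{-4})$. Finally, if $I'$ is not empty, then $|\nabla K^\rho(i-y)|\lesssim r^{-3}$, and $|\sum_{I'}\xi_j|=|\sum_{I\setminus I'}\xi_j|\lesssim1/r$.\quad$\square$

\subsection{Summation over chains}

\noindent{\it Proof of Theorem\/} \ref{main}(b). Put $T_0:=1/(10C_*)$. Assume that $X(t_0)=X'(t_0)$ almost surely. It suffices to show that $X=X'$ on $[t_0,t_1]$, where $t_1:=\min(T,t_0+T_0)$.

We write $\Pi$ for a power of $L$, which may change from line to line. Let $\ell_1>10\ell_0$ be another power of $L$, to be chosen at the end. The exponents of the factors $\Pi$ will not depend on $\ell_1$.

\emph{Step 1. Clusters.} Join two bad sites if their distance is at most $\ell_1$, and call the connected components \emph{clusters}. Let $\bar S$ be the union of the clusters containing given bad sites $y_1,\dots,y_k$. Put $y_0:=0$ and $Y:=\sum_{l=1}^k\log\br{y_l-y_{l-1}}$. By \eqref{forest}, $\len\bar S\le Y+2|\bar S|\log\br{\ell_1}$. So, by \eqref{sparse}, on $G_\rho$ and for large $\rho$,
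\begin{equation}\label{clus}
\len\bar S\le2(Y+L),\qquad|\bar S|\lesssim L^{-1/1000}(Y+L).
\end{equation}
In particular, each cluster has fewer than $L$ sites, and its diameter is less than $L\ell_1$.

From now on, $Q$ denotes a cluster which meets $B(0,\rho^2/2)$. Pick a site $y_Q\in Q$, and let $I_Q\subset I$ be the set of labels within distance $\ell_0$ of $Q$. These sets are disjoint. Put
\[
f_i^Q:={\bf1}_{I_Q}(i)\sum_{j\in I_Q\setminus\{i\}}\big(K^a(X_{ij})-K^a(X'_{ij})\big).
\]
The noise cancels in $\delta$, so on $I$ we have
\[
\dot\delta=\cA\delta+\sum_Qf^Q+f^0,\qquad|f_i^0|\le\Pi\varpi_i .
\]
To verify the bound on $f^0$, note that it has three parts. The first is the difference of the fields $E^{\rho,\infty}$ of the two solutions, evaluated at $X_i$ and $X_i'$. Since the solutions have the same initial configuration, this is at most $\Pi/\rho$, by \eqref{rel2} and \eqref{static2}. The other two parts come from the labels $j\notin I$ and from the clusters which do not meet $B(0,\rho^2/2)$. They are at most $\Pi$, and they vanish unless $\varpi_i=1$.

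Write $\delta=\delta^0+\sum_Q\delta^Q$, where $\dot\delta^0=\cA\delta^0+f^0$ and $\dot\delta^Q=\cA\delta^Q+f^Q$, with zero data at $t_0$. Put $\phi(t):=e^{C_*L(t-t_0)}\le\rho^{1/10}$. By Lemma~\ref{mol}(ii),
\begin{equation}\label{d0}
|\delta_i^0(t)|\le\Pi\phi(t)\varpi_i .
\end{equation}

\emph{Step 2. The response of one cluster.} Let $A_Q$ be the Jacobian, at $X$, of the forces $K^a$ within $I_Q$. Let $\kappa_Q\ge0$ be its largest eigenvalue. Denote by $|\cdot|_Q$ the norm of $\ell^2(I_Q)$, and put
\[
u_Q(t):=\frac{|\delta-\delta^Q|_Q}{\phi(t)},\qquad V_Q(t):=\sup_{t_0\le s\le t}u_Q(s)\exp\int_s^t\kappa_Q .
\]
The function $V_Q$ is non-decreasing. All distances between the particles concerned are at least $1/\Pi$, and $|I_Q|\le\Pi$. So there is a power $\Pi_0$ of $L$ such that $|f^Q-A_Q\delta|_Q\le|\delta|_Q$ as long as $|\delta|_Q\le1/\Pi_0$. Up to the first time $t_Q$ at which $|\delta|_Q=1/\Pi_0$, Lemma~\ref{mol}(i) gives
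\[
\frac d{dt}|\delta^Q|_{\ell^2(I)}\le(C_*L+\kappa_Q)\,|\delta^Q|_{\ell^2(I)}+\Pi\,|\delta-\delta^Q|_Q .
\]
Hence $|\delta|_Q\le\Pi\phi V_Q$ for $t\le t_Q$. Since $\phi V_Q$ is non-decreasing, we conclude that, for all $t\in[t_0,t_1]$,
\[
\min(1,|\delta|_Q)\le\Pi\phi V_Q .
\]

Now, $f^Q$ is a sum of at most $\Pi$ pair terms. Each of them has two opposite components, at labels at distance at most $\ell_0$, and its size is at most $\Pi\min(1,|\delta|_Q)$. Applying Lemma~\ref{mol}(iii) to each pair term, we obtain
\begin{equation}\label{dQ}
|\delta_i^Q(t)|\le\Pi\phi(t)\,\br{\operatorname{dist}(i,I_Q)}^{-4}\,V_Q(t).
\end{equation}

\emph{Step 3. Iteration.} For $Q'\ne Q$, we have $\ell_1<|y_Q-y_{Q'}|\lesssim L\operatorname{dist}(I_Q,I_{Q'})$. Also, $\varpi_i\lesssim\rho^{-1/4}\br{y_Q}^{1/4}$ for $i\in I_Q$. So \eqref{d0} and \eqref{dQ} give
\[
u_Q(t)\le\Pi\rho^{-1/4}\br{y_Q}^{1/4}+\Pi\sum_{Q'\ne Q}\br{y_Q-y_{Q'}}^{-4}V_{Q'}(t).
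\]
We insert this into the definition of $V_Q$ and iterate. Along a chain $Q_1,\dots,Q_k$, in which clusters may recur, the functions $\kappa_{Q_l}$ are integrated over non-overlapping time intervals. Their total contribution is therefore at most $\exp\int_0^T\max_l\kappa_{Q_l}\,dt$. The remainder of the iteration tends to zero once $\Pi\sum_{|z|>\ell_1}\br z^{-4}<1$.

Let $S$ be the set of $X$-bad sites in $Q_1\cup\dots\cup Q_k$. It is isolated, and the corresponding operator $A$ is the direct sum of the distinct $A_{Q_l}$. So $\max_l\kappa_{Q_l}=\kappa_S$. Define $\Xi(y_1,\dots,y_k):=\exp\int_0^T\kappa_S\,dt$ if $G_\rho$ occurs and the $y_l$ belong to such clusters $Q_l$. Otherwise put $\Xi:=0$.

Fix a label $j$. We use \eqref{d0}, \eqref{dQ} and $\br{y_k}\le\prod_l\br{y_l-y_{l-1}}$. For large $\rho$, they give
\begin{equation}\label{chain}
{\bf1}_{G_\rho}\sup_{[t_0,t_1]}|\delta_j|\le\Pi\ell_1^4\rho^{1/10-1/4}\Big(1+\sum_{k\ge1}\Pi^k\sum_{y_1,\dots,y_k}\Xi(y_1,\dots,y_k)\prod_{l=1}^k\br{y_l-y_{l-1}}^{-15/4}\Big).
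\end{equation}
The inner sum is over all sequences of sites with $|y_l-y_{l-1}|>\ell_1$ for $l\ge2$.

\emph{Step 4. Expectation.} Fix $y_1,\dots,y_k$. The random set $S$ lies in the non-random set $U$ of sites of $B(0,2\rho^2)$ within distance $L\ell_1$ of these points. Put $p:=(L\ell_1)^{-4}$. By \eqref{clus}, $p^{-|S|}\le e^{(Y+L)/50}$ for large $\rho$. Lemma~\ref{trap} with $\eps=1/100$ and \eqref{clus} now yield
\[
\mathbb E\,\Xi(y_1,\dots,y_k)\le e^{(Y+L)/20}\sum_{S\subset U}p^{|S|}\,\mathbb EZ_S\le e^{(Y+L)/20}(1+p)^{|U|}\le2^k\rho^{1/20}\prod_{l=1}^k\br{y_l-y_{l-1}}^{1/20}.
\]
The exponent $15/4-1/20=37/10$ exceeds $3$. So we can fix the power $\ell_1$ such that $2\Pi\sum_{|z|>\ell_1}\br z^{-37/10}\le1/2$. Then \eqref{chain} gives
\[
\mathbb E\Big[{\bf1}_{G_\rho}\sup_{[t_0,t_1]}|\delta_j|\Big]\le\Pi\ell_1^4\rho^{-1/10}\to0\qquad\text{as }\rho\to\infty .
\]
Since $\mathbb P(G_\rho)\to1$, we have $\delta_j=0$ on $[t_0,t_1]$ almost surely.\quad$\square$

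\section{The Coulomb process as a limit of periodic dynamics}\label{s7}

\begin{thm}\label{limit}
Let $x$ be a tempered labelling of $\gamma\in\Theta$, let $x^n$ be any periodic approximation of $x$, and let $X^n$ be the periodic systems of Section~\ref{s4}. Then \eqref{sde} has a strong solution $X$ starting at $x$. For all $i$ and $T$,
\[
\sup_{t\le T}\big|(X_i^n-X_0^n)(t)-(X_i-X_0)(t)\big|\to0\quad\text{in probability as }n\to\infty .
\]
\end{thm}

\noindent{\it Proof}. We use the argument of Gy\"ongy and Krylov \cite{GK}. Let $n_k,n_k'\to\infty$. The laws of $(\tilde X^{n_k},\tilde X^{n_k'},B)$ are tight. As in Corollary~\ref{weak}, a limit point $(\tilde X,\tilde X',B)$ gives two solutions $X,X'$ of \eqref{sde}, with the same Brownian motions and the joint filtration. By Theorem~\ref{main}(b), $X=X'$. Since $\tilde X_i=X_i-\int_0^\cdot F_0(X)\,ds$, we also have $\tilde X=\tilde X'$.

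Thus $\tilde X^n$ is a Cauchy sequence in probability in $C([0,\infty),(\R^3)^{\Z^3})$. Its limit is adapted to the augmented filtration of $B$, and Corollary~\ref{weak} turns it into a strong solution. Differences of positions are the same for $X$ and $\tilde X$.\quad$\square$\medskip

\noindent{\it End of the proof of Theorem\/} \ref{main}. Part (a) is contained in Theorem~\ref{limit}, part (b) was proved in Section~\ref{s6}, and part (c) is contained in Theorem~\ref{multi}. It remains to prove (d).

By (a) and (b), all solutions starting at $x$ have the same law $P^x$. Two tempered labellings of $\gamma$ differ by a permutation which moves $i$ by at most a constant times a power of $\log\br i$. Such a permutation maps solutions to solutions. So ${\bf P}^\gamma$ is well defined. By temperedness, only finitely many particles visit a compact set during a bounded time interval. Hence $t\mapsto\gamma_t$ is vaguely continuous.

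The Brownian motions are recovered from $X$ by \eqref{sde}. So the pairs $(x,P)$ such that $P$ is the law of a solution starting at $x$ form a Borel set. Over the tempered labellings of elements of $\Theta$, this set is the graph of $x\mapsto P^x$, which is therefore a Borel map. The graph of $\gamma\mapsto{\bf P}^\gamma$ is then analytic, so this map is Borel too, by Souslin's theorem.

Finally, let $\tau$ be a bounded stopping time. Given the past up to $\tau$, the conditional law of $X(\tau+\cdot)$ is almost surely the law of a solution starting at $X(\tau)$, as in \cite[Theorem~6.2.2]{SV}. By (c), $X(\tau)$ is a tempered labelling of an element of $\Theta$. So this conditional law equals $P^{X(\tau)}$, and the conditional law of $(\gamma_{\tau+t})_{t\ge0}$ is ${\bf P}^{\gamma_\tau}$.\quad$\square$

\end{document}
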